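\documentclass[12pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}

\title{Unfixed-gap Goldstones at finite density: How many, and how heavy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Relativistic theories at finite density can have gapped partners of their Goldstone bosons, with gaps that symmetry does not determine. These modes have been predicted and counted within low-energy effective theories, which presuppose that they are light. We show that microcausality requires partners and bounds their gaps. If the lightest excitation in a representation of the unbroken group has energy $\Delta+k^2/2m$ at small momentum, the spectrum in the conjugate representation starts no higher than $2m-\Delta$. This bound is non-perturbative, holds at any chemical potential, and is optimal. When the modes are sharp, we also prove that each quadratic Goldstone has its own partner with gap at most $2m$, and that light modes well separated from the heavy ones populate conjugate representations equally. The resulting counting rule replaces the lower bound of Nicolis, Penco, Piazza and Rosen on the number of unfixed-gap Goldstones. It strengthens that bound for some symmetry breaking patterns and corrects it for others: we exhibit a model that violates the old bound and saturates the new one.}

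\begin{document}
\maketitle
\flushbottom

\section{Introduction and Summary}

Symmetry is one of two general principles that can force a particle into the spectrum. The other is causality, which in the vacuum accompanies every charged particle with an antiparticle of equal mass. A medium breaks boosts and CPT, and the equality of masses is lost. Local operators still commute at spacelike separation, however, and one may ask how much of the antiparticle survives.

We study this question in the ground state $|\mu\rangle$ of
\be
H'=H-\mu Q\;,
\ee
where $H$ is the Hamiltonian of a relativistic theory and $Q$ is an internal charge. Using a coset construction, Nicolis, Penco, Piazza and Rosen \cite{NPPR} sorted the Goldstone modes of such a state into four classes:
\begin{enumerate}
\item gapless modes with $E\propto k$;
\item gapless modes with $E\simeq k^2/2m$;
\item modes whose gap is fixed by $\mu$ and the symmetry algebra;
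\item modes whose gap depends on the dynamics.
\end{enumerate}
The first three classes are the subject of general theorems and counting rules \cite{NC,WM,Hidaka,NP,WBM}. For the fourth, the central result of \cite{NPPR} is
\be\label{old}
n_2\le n_4\le n_2+n_3\;,
\ee
with $n_i$ the number of modes in class $i$.

This result has a weaker footing than the others. It comes from a two-derivative action with generic coefficients, and it needs $\mu$ to be far below the cutoff. The related counts of \cite{Kapustin,HH} also start from a low-energy description in which the partners are light. None of these arguments prevents a partner from being arbitrarily heavy, or absent, once that description fails.

In this work we derive the partners from microcausality, with no derivative expansion. Let $R$ be an irreducible representation of the unbroken internal symmetries that commute with $Q$, and $\bar R$ its conjugate. Let $n_i(R)$ count the multiplets of class $i$ in $R$, so that $n_i=\sum_R n_i(R)\dim R$. We obtain three results.

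The first is non-perturbative. Suppose that the lowest energy in the sector $R$ is minimal at zero momentum, and behaves there as $\Delta+k^2/2m$. Then the lowest zero-momentum energy $\bar\Delta$ in the sector $\bar R$ obeys
\be\label{main1}
\Delta+\bar\Delta\le 2m\;.
\ee
For a stable quadratic Goldstone $\Delta=0$, and for a stable fixed-gap one $\Delta$ is known exactly. In either case the gap of the partner is bounded by a number that can be measured at arbitrarily small momentum. In sect.~\ref{sec:gap} we prove a stronger inequality, which constrains the whole dispersion relation.

The other two results concern multiplicities, and so they require the modes to be sharp, as they are at tree level. If the quadratic Goldstones in $R$ have kinetic masses $m_1\le m_2\le\dots$, then $\bar R$ contains as many distinct gapped multiplets, with
\be\label{main2}
0<\bar\Delta_j\le 2m_j\;,\qquad j=1,\dots,n_2(R)\;.
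\ee
This holds even if no symmetry is left unbroken, and it needs no separation of scales. If the light modes are also separated from the heavy ones, in a sense made precise in sect.~\ref{sec:balance}, we find the exact relation
\be\label{main3}
n_4(R)-n_4(\bar R)=n_{23}(\bar R)-n_{23}(R)\;,\qquad n_{23}\equiv n_2+n_3\;,
\ee
and the counting rule
\be\label{main4}
n_4(R)\ \ge\ \max\big\{\,0,\ \ n_2(\bar R)-n_3(R),\ \ n_{23}(\bar R)-n_{23}(R)\,\big\}\;.
\ee

For $n_3=0$ this rule gives back $n_4\ge n_2$. If all modes of classes 2 and 3 have positive charge under some unbroken $U(1)$, it gives $n_4\ge n_2+n_3$, which closes the range \eqref{old}. It also allows $n_4<n_2$, because the partner of a quadratic Goldstone can be a fixed-gap Goldstone. We show in sect.~\ref{sec:so4} that this happens, so the lower bound in \eqref{old} does not hold in general.

The scope of these results is limited in three ways. Eq.~\eqref{main1} locates a threshold, and does not show that a one-particle pole sits there. It is also empty if gapless excitations already populate $\bar R$. Finally, we have nothing to add to the upper bound in \eqref{old}, which reflects the number of coset fields.

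\vspace{.3cm}
\noindent{\it Conventions:} The speed of light is one, energies are eigenvalues of $H'$, and brackets denote expectation values in $|\mu\rangle$. The symbol $m$ always stands for a kinetic mass, that is, the inverse curvature of a dispersion relation at $k=0$.

\section{Setup}\label{sec:setup}

This section lists our assumptions and introduces the two ways in which we describe the spectrum.

\subsection{Ground state and microcausality}

We work in infinite volume, with $d\ge2$ spatial dimensions. We assume that $H'\ge0$, that $H'$ and $\vec P$ annihilate $|\mu\rangle$, and that rotations are unbroken. Let $K$ be a compact group of unbroken internal symmetries commuting with $Q$. It may be discrete or trivial.

By a local operator we mean a bosonic operator localized in a bounded region, such as a polynomial in smeared fields. We translate it with the unbroken generators,
\be
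\cO(t,\vec x)=e^{iH't-i\vec P\cdot\vec x}\,\cO\,e^{-iH't+i\vec P\cdot\vec x}\;.
\ee
This differs from the relativistic evolution by the internal transformation $e^{-i\mu Qt}$, which does not move the region of localization. Microcausality therefore keeps its usual form (see \cite{HNPZ} for a recent discussion):
\be\label{causal}
C(t,\vec x)\equiv\big\langle[\cO(t,\vec x),\cO^\dagger]\big\rangle=0\qquad\text{for }|\vec x|>|t|+L\;,
\ee
where $L$ depends on the size of the region.

The Hilbert space is the one generated from $|\mu\rangle$ by local operators. It splits into sectors $\cH_R$ labeled by the irreducible representations of $K$. Averaging over $K$ preserves locality, so the vectors $\cO^\dagger|\mu\rangle$, with $\cO^\dagger$ local and of type $R$, are dense in $\cH_R$. For such an operator $\cO|\mu\rangle$ belongs to $\cH_{\bar R}$.

\subsection{Thresholds}

Let $E_R(k)$ be the lower edge of the joint spectrum of $(H',\vec P)$ in $\cH_R$ at $|\vec P|=k$, with $E_R=\infty$ where there is no spectrum. Since the spectrum is closed, $E_R$ is lower semicontinuous.

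Write $C=\int d\rho(\omega,\vec k)\,e^{-i\omega t+i\vec k\cdot\vec x}$. Then
\be\label{rho}
\rho(\omega,\vec k)=W(\omega,\vec k)-\bar W(-\omega,-\vec k)\;,
\ee
where $W$ and $\bar W$ are the spectral measures of the vectors $\cO^\dagger|\mu\rangle$ and $\cO|\mu\rangle$. Both are finite and positive. For every $\cO^\dagger$ of type $R$, the measure $\rho$ thus vanishes on the open set
\be\label{U}
U=\big\{(\omega,\vec k):\ -E_{\bar R}(k)<\omega<E_R(k)\big\}\;.
\ee
This is all that sect.~\ref{sec:gap} will use.

\subsection{Sharp modes}\label{sec:sharp}

To count modes, take a finite set of pointlike local fields $\cO_i^\dagger$, closed under rotations, each being the first component of an $R$ multiplet. Let the momentum lie along a fixed axis, with component $k$ of either sign. The retarded and advanced functions, $\pm i\theta(\pm t)\langle[\cO_i(t,\vec x),\cO_j^\dagger(0)]\rangle$, are tempered distributions supported in the forward and backward light cones. Their Fourier transforms are holomorphic in the tubes
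\be
T_\pm=\{\pm\,{\rm Im}\,\omega>|{\rm Im}\,k|\}\;,
\ee
and together they define a matrix $G(\omega,k)$ on $T_+\cup T_-$.

We call $G$ {\it sharp} at a real point $(\omega_0,k_0)$ if, in a complex ball around it, $G$ agrees in both tubes with a single function
\be\label{sharp}
G(\omega,k)=\sum_s\frac{Z_s(k)}{\omega_s(k)-\omega}+\text{holomorphic}\;.
\ee
The sum is finite and may be empty. The branches $\omega_s$ are distinct holomorphic functions, real for real $k$, with $\omega_s(k_0)=\omega_0$. The residues $Z_s$ are nonzero meromorphic matrices. This is the structure of a tree-level propagator in a stable theory, for any number of fields and derivatives.

The residues may have a pole at $k_0$, as those of a phonon do at $k=0$. Such poles cancel in the sum, because $G$ is regular in the tubes, so $G$ is singular only on the branches. The expressions \eqref{sharp} in overlapping balls agree, because the overlap is convex and meets the tubes. For real $k$ we have
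\be\label{sublum}
|\omega_s'(k)|\le1\;,
\ee
since otherwise a small imaginary part for $k$ would move a pole into $T_+$.

The {\it multiplicity} $r_s$ of a branch is the rank of $Z_s(k)$ at generic $k$, which is also its rank at every $k\ne k_0$ close to $k_0$. For real $k$, $Z_s$ is up to a sign the Gram matrix of the one-particle states created by our operators. Hence a branch with $\omega_s>0$ describes $r_s$ multiplets in $R$, and one with $\omega_s<0$ describes $r_s$ multiplets in $\bar R$, of energy $-\omega_s$. Branches will always be counted with multiplicity. As in \cite{NPPR}, we take the gapless modes to be linear or quadratic.

\section{Gap of the Partner}\label{sec:gap}

In this section we prove \eqref{main1}. We make no assumption about couplings or particle content, and continuous spectrum is allowed everywhere above the thresholds.

\subsection{The bound}

Fix $R$ and write $E=E_R$, $\bar E=E_{\bar R}$, $\Delta=E(0)$ and $\bar\Delta=\bar E(0)$. The precise statement is the following.

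{\it Suppose that $\Delta$ is finite and that $E(k)\ge\Delta$ for all $k$. If $\Delta>0$, then
\be\label{global}
\big(E(k)-\Delta\big)\big(E(k)+\bar\Delta\big)\le k^2
\ee
for every $k$. If $\Delta=0$, the same holds for every $k$ such that $\bar E>0$ on $[0,k]$.}

The left-hand side is read as zero when $E(k)=\Delta$. We do not assume that $\bar\Delta$ is finite. That follows as soon as $E(k)>\Delta$ at one of these momenta.

If $E(k)=\Delta+k^2/2m+o(k^2)$ with $0<m<\infty$, dividing \eqref{global} by $k^2$ and letting $k\to0$ gives \eqref{main1}. For $\Delta=0$ and $\bar\Delta>0$ the condition on $\bar E$ holds at small $k$ by semicontinuity. For $\Delta=\bar\Delta=0$ there is nothing to prove.

The bound applies to a Goldstone whenever it is the lowest state of its sector at small momentum. For example, suppose that the low-lying states are made of neutral phonons and of one quadratic Goldstone with unit charge under an unbroken $U(1)$. A Goldstone slower than sound cannot lower its energy by emitting phonons, so it lies on the edge of the charge $+1$ sector. No collection of these gapless modes has charge $-1$. Eq.~\eqref{main1} then demands a new excitation, with energy at most $2m$.

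\subsection{An auxiliary wave equation}

We use Dyson's device of extending the spectral function to a solution of the wave equation in one more dimension \cite{JL,Dyson}. Choose a smooth function $\varphi(\omega,\vec k)\ge0$ of compact support, with $\varphi(0)>0$, whose Fourier transform decays at least like $\exp(-c|x|^{2/3})$, where $x=(t,\vec x)$. A product of the bump functions $\exp[-(1-s^2)^{-2}]$ will do. Set $\varphi_\epsilon(p)=\varphi(p/\epsilon)=\int dt\,d^dx\,e^{i\omega t-i\vec k\cdot\vec x}\,\tilde\varphi_\epsilon(x)$, with $p=(\omega,\vec k)$, and define
\be\label{F}
F(\omega,\vec k,\sigma)=\int dt\,d^dx\;e^{i\omega t-i\vec k\cdot\vec x}\,\cos\!\big(\sigma\sqrt{t^2-\vec x^{\,2}}\big)\,\tilde\varphi_\epsilon(x)\,C(x)\;.
\ee
The function $C$ is bounded. By \eqref{causal}, the cosine is at most $\exp(|\sigma|\sqrt{2L|t|+L^2})$ in modulus on the support of $C$. The integral and all its derivatives therefore converge, and
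\be\label{wave}
\big(\partial_\omega^2-\nabla_k^2-\partial_\sigma^2\big)F=0\;,\qquad F\big|_{\sigma=0}=\varphi_\epsilon*\rho\;,\qquad \partial_\sigma F\big|_{\sigma=0}=0\;.
\ee

We regard $(\omega,\vec k,\sigma)$ as a Minkowski space with time $\omega$, and place the physical points at $\sigma=0$. Let $\Diamond(p,p')$ be the open double cone with lower tip $p$ and upper tip $p'$. Let $\cZ$ be the largest open set on which $F$ vanishes. We need four properties of $\cZ$, which are derived in Appendix~\ref{app:wave}:
\begin{itemize}
\item[(a)] A given compact subset of $U$ lies in $\cZ$ once $\epsilon$ is small enough. How small does not depend on $\cO$.
\item[(b)] If a closed timelike segment from $p$ to $p'$ lies in $\cZ$, so does $\Diamond(p,p')$.
\item[(c)] If a closed timelike segment in $\cZ$ is moved continuously, staying timelike and keeping its endpoints in $\cZ$, it remains in $\cZ$.
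\item[(d)] If a constant-$\omega$ section of the closed past cone of $p$ lies in $\cZ$, then $F(p)=0$.
\end{itemize}

\subsection{Derivation}

Suppose that \eqref{global} fails at a momentum $\vec k_1$ covered by the statement. We will show that no local operator can then create the states at the bottom of $\cH_R$.

The hypotheses provide a constant $\omega_c<\Delta$ with $\omega_c>-\bar E$ on $[0,k_1]$. For $\Delta>0$ take $\omega_c=\Delta/2$. For $\Delta=0$ use the fact that $\bar E$ has a positive minimum on that interval. Since \eqref{global} fails, we can choose $a\in(-\bar\Delta,\omega_c)$ and $\omega_1\in(\Delta,E(k_1))$ with
\be\label{violate}
(\omega_1-\Delta)(\omega_1-a)>k_1^2\;.
\ee
In particular $\omega_1-a>k_1$, so $p_0=(a,\vec0)$ and $p_1=(\omega_1,\vec k_1)$ are timelike separated.

We first show that $F$ vanishes between these two points. The broken line
\be
p_0\ \to\ (\omega_c,\vec 0)\ \to\ (\omega_c,\vec k_1)\ \to\ p_1
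\ee
lies in $U$, and hence in $\cZ$ for small $\epsilon$. The straight segment from $p_0$ to $p_1$ meets its horizontal leg at a point $p_c$. Slide the upper end of the first leg, and the lower end of the last leg, along the horizontal leg to $p_c$. Both stay timelike. By (c) the straight segment lies in $\cZ$, and by (b)
\be\label{diamond}
\Diamond(p_0,p_1)\subset\cZ\;.
\ee

Next, set $r=(\Delta-a)/2$. The two points $(\Delta-r,\vec0,\pm r)$ are in the open past cone of $p_1$, because
\be
(\omega_1-\Delta+r)^2-k_1^2-r^2=(\omega_1-\Delta)(\omega_1-a)-k_1^2>0\;.
\ee
The same is then true of $q_\pm=(\Delta-r',\vec0,\pm r')$ for some $r'$ slightly smaller than $r$. Consider the ball
\be
B=\{\omega=\Delta-r',\ \ k^2+\sigma^2\le r'^2\}\;,
\ee
which is a section of the closed past cone of $(\Delta,\vec0,0)$. It lies in the open future cone of $p_0$, since $\Delta-r'-a=2r-r'>r'$. We claim that $B\subset\cZ$ for small $\epsilon$.

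The points of $B$ with $\vec k=0$ form the segment from $q_-$ to $q_+$. They belong to $\Diamond(p_0,p_1)$ by convexity.

For a point of $B$ with $\vec k\neq0$, let $p_\eta=(\Delta-\eta^2,\,\eta\,\vec k/k)$. For small $\eta>0$ the point is in the open past cone of $p_\eta$, because
\be
(k-\eta)^2+\sigma^2\le r'^2-2\eta k+\eta^2<(r'-\eta^2)^2\;.
\ee
It therefore belongs to $\Diamond(p_0,p_\eta)$. For small $\eta$ the segment from $p_0$ to $p_\eta$ also lies in $U$. Indeed, along it $\omega<\Delta\le E$, and $\omega\ge a>-\bar E$ by semicontinuity.

As $B$ is compact, it is covered by $\Diamond(p_0,p_1)$ and finitely many of these double cones. By (a), (b) and \eqref{diamond}, all of them lie in $\cZ$ for small $\epsilon$. This proves the claim, and (d) gives $F(\Delta,\vec0,0)=0$.

Finally, $-\Delta<\bar\Delta$, so for small $\epsilon$ the second term in \eqref{rho} does not contribute at this point. We are left with
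\be
0=F(\Delta,\vec0,0)=\big\langle\cO\;\varphi_\epsilon(\Delta-H',-\vec P)\;\cO^\dagger\big\rangle\;.
\ee
All conditions on $\epsilon$ were independent of $\cO$. The non-negative operator $\varphi_\epsilon(\Delta-H',-\vec P)$ thus has zero expectation value on a dense subset of $\cH_R$, and vanishes on $\cH_R$. This is impossible, since $(\Delta,\vec0)$ belongs to the spectrum and $\varphi_\epsilon(0)>0$. The contradiction establishes \eqref{global}.

\section{Spectrum of Partners}\label{sec:count}

A threshold cannot tell one partner from several. In this section we turn to sharp modes and prove an inequality between numbers of branches. The results \eqref{main2}--\eqref{main4} follow from two special cases of it.

\subsection{An inequality for branches}

Take $a<b$, set $\ell=b-a$, and let $\omega=h(k)$ be the upper sheet of the hyperbola
\be\label{hyp}
(\omega-a)(\omega-b)=k^2\;.
\ee
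Assume that $G$ is sharp along the segment $a\le\omega\le b$, $k=0$. We define three numbers:
\begin{itemize}
\item $\nu$ counts the branches with $a<\omega_s(0)<b$.
\item $\nu_0$ counts the branches with $\omega_s=b+k^2/2m_s+O(k^3)$ and $0<2m_s<\ell$.
\item $\nu_\times$ counts any finite collection of {\it outward crossings}. These are branches passing through a point $(h(k_*),k_*)$, with $k_*\ne0$ of either sign, at which $G$ is sharp and $\omega_s'(k_*)/h'(k_*)>1$.
\end{itemize}
We will show that
\be\label{branches}
\nu_0+\nu_\times\le\nu\;.
\ee
Each escape through the upper sheet must thus be matched by a branch that starts between the two vertices. Nothing is assumed about the spectrum away from the segment and the crossing points.

\subsection{Derivation}

The idea is to deform the complex line $k=0$ into the hyperbola \eqref{hyp}, while keeping track of the poles of $G$. We use the family of curves
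\be\label{curve}
\gamma_\theta(\tau):\qquad \omega\pm k=a+\frac{\ell}{1+\tau e^{\mp i\theta}}\;,\qquad 0\le\theta\le\frac\pi2\;,
\ee
or equivalently
\be\label{curve2}
\omega=b-\frac{\ell\,\tau(\cos\theta+\tau)}{w}\;,\qquad k=\frac{i\ell\,\tau\sin\theta}{w}\;,\qquad w\equiv1+2\tau\cos\theta+\tau^2\;.
\ee
Each curve passes through $(b,0)$ at $\tau=0$ and through $(a,0)$ at $\tau=\infty$. Different curves meet nowhere else, since any other point determines $e^{2i\theta}$. Hyperbolas through two fixed tips are a standard tool for the double cone theorem \cite{Borchers,BE}, and the use of Hankel determinants below is the classical approach to Levi's extension theorem for meromorphic functions \cite{Levi}.

\paragraph{The contour.} Fix $\theta_0\in(0,\pi/2)$. For $0\le\theta\le\theta_0$, $w$ has no zeros with ${\rm Re}\,\tau\ge0$. Let $\Gamma$ be the boundary of
\be
\cD=\{{\rm Re}\,\tau>0,\ \ \delta<|\tau|<1/\delta\}\;.
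\ee
On the straight parts of $\Gamma$ we have $\tau=iy$ and ${\rm Im}(\tau e^{\mp i\theta})=y\cos\theta$. The imaginary parts of $\omega+k$ and $\omega-k$ are then nonzero and of equal sign, so $\gamma_\theta(\tau)$ lies in one of the tubes.

The small arc is mapped close to $(b,0)$. For any branch through that point,
\be
\omega-\omega_s(k)=-\ell\,\tau\big[\cos\theta+i\,\omega_s'(0)\sin\theta\big]+O(\tau^2)\;.
\ee
The bracket has real part at least $\cos\theta_0$. For all sufficiently small $\delta$, the arc therefore avoids every branch for every $\theta\in[0,\theta_0]$. The large arc is treated in the same way, using $1/\tau$ near $(a,0)$.

It follows that $g_\theta(\tau)=G(\gamma_\theta(\tau))$ is jointly holomorphic near $\Gamma\times[0,\theta_0]$. Its moments
\be\label{moments}
M_n(\theta)=\oint_\Gamma\frac{d\tau}{2\pi i}\,\tau^n g_\theta(\tau)\;,\qquad n=0,1,\dots
\ee
are then analytic in $\theta$ on $[0,\theta_0]$.

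\paragraph{Small angles.} At $\theta=0$ the closed right half-plane is mapped into the disc with diameter $[a,b]$ in the line $k=0$. Every point of this disc is in a tube or on the sharp segment. By compactness, $g_\theta$ is meromorphic in $\cD$ for small $\theta>0$ as well.

Its poles come from the branches with $a<\omega_s(0)<b$. By the implicit function theorem each gives one simple pole $\tau_s$. Since $k$ is small and nonzero there, its residue $\hat Z_s$ has rank $r_s$. Hence $M_n=\sum_s\tau_s^n\hat Z_s$, and the block Hankel matrix $(M_{i+j})_{i,j\ge0}$ has rank at most $\sum_sr_s=\nu$.

All minors of order $\nu+1$ of this matrix thus vanish for small $\theta>0$. Being analytic, they vanish at $\theta_0$ too. As we show in Appendix~\ref{app:hankel}, this implies that $g_{\theta_0}$ extends from $\Gamma$ to a meromorphic function in $\cD$, with
\be\label{ranks}
\sum_{\text{poles in }\cD}{\rm rank}\ {\rm Res}\ g_{\theta_0}\ \le\ \nu\;.
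\ee

\paragraph{Angles close to $\pi/2$.} Let $\kappa=\cos\theta$. At $\kappa=0$ the points $\tau=iy$ with $|y|<1$ trace out the upper sheet of \eqref{hyp}:
\be
\omega=b+\frac{\ell y^2}{1-y^2}\;,\qquad k=-\frac{\ell y}{1-y^2}\;,\qquad h'=-\frac{2y}{1+y^2}\;.
\ee
The branches counted by $\nu_0$ and $\nu_\times$ meet this curve on the imaginary $\tau$ axis. We now check that each intersection moves to the right when $\kappa$ becomes positive.

For a branch counted by $\nu_0$, eq.~\eqref{curve2} gives
\be
\omega-\omega_s(k)=-\frac{\ell\tau}{w}\Big[\kappa+\tau-\frac{\ell}{2m_s}\,\frac{(1-\kappa^2)\,\tau}{w}+O(\tau^2)\Big]\;.
\ee
The bracket has a simple zero at
\be\label{shift0}
\tau=\frac{\kappa}{\ell/2m_s-1}+O(\kappa^2)\;,
\ee
whose real part is positive because $0<2m_s<\ell$.

For an outward crossing at $\tau=iy$, write $v=\omega_s'(k_*)$. At $\kappa=0$, eq.~\eqref{curve2} gives $\partial_\kappa\omega=i\tau\,\partial_\tau k$, $\partial_\kappa k=i\tau\,\partial_\tau\omega$, and $\partial_\tau\omega=h'\,\partial_\tau k$ with $\partial_\tau k\neq0$. The zero of $\omega-\omega_s(k)$ is therefore simple, and moves with velocity $d\tau/d\kappa=-i\tau(1-vh')/(h'-v)$. That is,
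\be\label{shiftx}
\tau=iy+\kappa\,\frac{(1+y^2)(1-vh')}{2\,(v/h'-1)}+O(\kappa^2)\;.
\ee
The real part is again positive, because $v/h'>1$, $|h'|<1$, and $|v|\le1$ by \eqref{sublum}.

It remains to identify these zeros with poles in \eqref{ranks}. Around $\tau=0$ and around each crossing point, fix disjoint discs small enough that $\gamma_\theta$ maps them into the balls where \eqref{sharp} holds, for all $\theta$ near $\pi/2$. Then choose $\theta_0$ so close to $\pi/2$ that the zeros \eqref{shift0} and \eqref{shiftx} lie in the right halves of these discs. Last, choose $\delta$ so small that all the zeros lie in $\cD$ and the small arc lies inside the first disc.

Each disc meets $\cD$ in a connected set that borders on a straight part of $\Gamma$. There \eqref{sharp} coincides with $g_{\theta_0}$, so it coincides with the meromorphic extension throughout that set. Each zero corresponds to a point of its branch that is close to the original intersection but different from it. At such a point no other branch is present, and $Z_s$ is regular with rank $r_s$. We have found distinct poles in $\cD$ whose residues have total rank $\nu_0+\nu_\times$, and \eqref{ranks} yields \eqref{branches}.

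\subsection{Partners of quadratic Goldstones}\label{sec:quad}

Choose operators that create all the quadratic Goldstones in $R$, with kinetic masses $m_1\le m_2\le\dots$. Assume that $G$ is sharp for $-2m_j\le\omega\le0$ at $k=0$. It is then sharp on a slightly longer segment, with no additional branch on the extension.

Apply \eqref{branches} with $b=0$ and $a$ just below $-2m_j$. We have $\nu_0\ge j$, so at least $j$ branches start in $[-2m_j,0)$. These are multiplets in $\bar R$ with gaps in $(0,2m_j]$, which proves \eqref{main2}.

The partners are poles of the same matrix $G$ as the Goldstones. They are therefore created by the conjugates of whichever order parameters or currents we used to create the Goldstones. Each belongs either to class 3 or, by definition, to class 4. Taking $j=n_2(R)$ we get
\be\label{n2bound}
n_3(\bar R)+n_4(\bar R)\ge n_2(R)\;.
\ee

\subsection{Balance of the light modes}\label{sec:balance}

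Call a mode light if its gap is at most some $\Delta_*$, chosen to be no smaller than the fixed gaps. Assume that all other modes have gaps of at least $\Lambda>\Delta_*$, and let $n_4$ count light modes only. Choose operators for $R$ and for $\bar R$ that create all the light modes in both sectors. We assume that $G$ is sharp for $|\omega|<\Lambda$ at $k=0$, and along each light branch $E_s(k)$ up to some momentum at which
\be\label{separate}
\big(E_s(k)-\Delta_*\big)\big(E_s(k)+\Lambda\big)>k^2\;.
\ee
We also assume $2m_j<\Lambda$, so that the partners found in sect.~\ref{sec:quad} are light.

These conditions are what we mean by a separation of scales. For \eqref{separate} it is enough that each light branch reach the energy $2\Delta_*$ at a momentum below $\sqrt{\Delta_*\Lambda}$. In the regime of \cite{NPPR}, with coefficients of order one and non-degenerate gradient terms, $\Delta_*$, the $m_j$ and this momentum are all of order $\mu$. The conditions then hold for $\Lambda\gg\mu$.

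Take $b$ slightly above $\Delta_*$ and $a$ slightly above $-\Lambda$. Every light branch in $R$ starts below the sheet $h$, and by \eqref{separate} it later lies above it. It meets the sheet where $E_s>b$ and the analytic function $E_s-k^2/(E_s-b)$ equals $a$. We choose $a$ to be a regular value of all these functions, as Sard's theorem allows. The first meeting is then transversal, and so it is an outward crossing. Rotational invariance supplies a second one at the opposite momentum.

With $n=n_1+n_2+n_3+n_4$, we thus have $\nu_\times=2n(R)$. The branches that start in $(a,b)$ are the light ones of either sign of frequency, so $\nu=n(R)+n(\bar R)$. Eq.~\eqref{branches} gives $n(R)\le n(\bar R)$, and exchanging the two sectors we conclude that
\be\label{balance}
n(R)=n(\bar R)\;.
\ee

The linear modes balance by themselves. At $k>0$, gapless branches of positive slope count $n_1(R)$ and those of negative slope count $n_1(\bar R)$. At $k<0$ the roles are reversed, so the two numbers agree. Subtracting them from \eqref{balance} gives \eqref{main3}. The last entry in \eqref{main4} follows from \eqref{main3} and $n_4(\bar R)\ge0$. The middle entry is \eqref{n2bound} with $R$ and $\bar R$ exchanged.

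\subsection{Saturating the bounds}\label{sec:saturate}

Consider a free complex field in the representation $R$, with
\be\label{free}
{\cal L}=|\dot\psi|^2+\tfrac i2(\bar\Delta-\Delta)\big(\psi^\dagger\dot\psi-\dot\psi^\dagger\psi\big)-\Delta\bar\Delta\,|\psi|^2-u^2|\vec\nabla\psi|^2\;.
\ee
It is stable for $\Delta,\bar\Delta\ge0$ and microcausal for $0<u\le1$. Its branches solve $(\omega-\Delta)(\omega+\bar\Delta)=u^2k^2$, so that
\be\label{twoder}
\Delta+\bar\Delta=2m\,u^2\;.
\ee
For $u=1$ they saturate \eqref{global} at every momentum. Sums of such theories with $\Delta=0$ realize any list of masses and gaps allowed by \eqref{main2}.

They also saturate \eqref{main4}. For $R\ne\bar R$, take a number of fields equal to
\be
\max\{n_{23}(R),\ n_{23}(\bar R),\ n_2(R)+n_2(\bar R)\}\;.
\ee
Set $\Delta=0$ for $n_2(R)$ of them, and $\bar\Delta=0$ for $n_2(\bar R)$ others. Enough parameters remain to accommodate all the fixed gaps, and the number left over in each sector is the right-hand side of \eqref{main4}.

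For real $R$, use one complex field per quadratic Goldstone, giving its partner a fixed gap as long as one is available. Use a real field for each remaining fixed gap. For pseudoreal $R$ the fields \eqref{free} give an even number of multiplets, and reach \eqref{main4} to within one multiplet.

Apart from this last case, then, stability and microcausality imply no better bound in terms of the same data. We do not claim that every such free spectrum arises from an interacting theory with a prescribed symmetry breaking pattern.

\subsection{Comparison with previous literature}

Gapped partners of quadratic Goldstones appeared in the models of \cite{Schafer,Miransky}. Kapustin \cite{Kapustin} counted them for actions with at most two time derivatives, and noted that they drop out when the kinetic matrix degenerates. Hayata and Hidaka \cite{HH} counted them in terms of the fields kept in the low-energy description. In a two-derivative theory, relations like \eqref{twoder} can be read off from the spectra of \cite{Kapustin,NPPR}, and \eqref{main1} reduces to $u\le1$. That reasoning says nothing when the partner lies at or above the cutoff. Our derivations cover this case, and allow arbitrary mixing with other states.

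It is known that a single nonlinear dispersion relation cannot be causal on its own \cite{GDN}. Quantitative bounds were obtained in \cite{HSSW}, and were recently sharpened for non-dissipative modes by Creminelli, Mancini and McBlain \cite{CMM} and by Pajer and Salehian \cite{PS}. They constrain the Taylor coefficients of one branch in units of its radius of convergence. For a quadratic mode, for instance, \cite{PS} bounds that radius by $16m/3\pi$. This locates a singularity at complex momentum, whereas \eqref{main1} and \eqref{main2} give the energies, quantum numbers and multiplicities of states at rest. Eq.~\eqref{main1} also needs no analytic branch, so it survives loops of gapless modes. For purely relaxational spectra, bounds on diffusivities in a similar geometric spirit were derived by Gavassino \cite{Gavassino}.

The closest precedent for sect.~\ref{sec:gap} is the work of Borchers and Buchholz \cite{BB} and of Bros and Epstein \cite{BE}. They showed that microcausality makes thresholds Lorentz invariant, provided that the energy is positive in every frame. A medium violates this hypothesis, since a phonon or a quadratic Goldstone has spacelike $(\omega,\vec k)$. Eq.~\eqref{global} is an inequality that remains when only $H'\ge0$ is available. The tools behind it are those of the Jost--Lehmann--Dyson representation \cite{JL,Dyson}. We are not aware of an earlier statement of \eqref{global}, or of the counting inequality \eqref{branches}.

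\section{Example: $SO(4)\to SO(2)$}\label{sec:so4}

We now show that the term $-n_3(R)$ in \eqref{main4} cannot be dropped. We first compute the spectrum of a linear sigma model, and then explain how it evades the argument for \eqref{old}.

\subsection{Linear sigma model}

Take two complex scalars with $SO(4)$-invariant interactions and two chemical potentials $\mu_1\ge\mu_2>0$:
\be
{\cal L}=\sum_{j=1,2}\Big(|(\partial_t-i\mu_j)\Phi_j|^2-|\vec\nabla\Phi_j|^2\Big)-\lambda\big(|\Phi_1|^2+|\Phi_2|^2-f^2/2\big)^2\;.
\ee
This is the model of \cite{Schafer,Miransky}, which is also studied in \cite{NPPR}. The ground state can be taken to have $\Phi_2=0$ and $2\lambda(|\Phi_1|^2-f^2/2)=\mu_1^2$. The unbroken group $K=SO(2)$ rotates the phase of $\Phi_2$.

The neutral sector contains a phonon and a radial mode. The latter has squared gap $2\lambda f^2+6\mu_1^2$, and is heavy for $\lambda f^2\gg\mu_1^2$. The fluctuations of $\Phi_2$ obey $(\omega+\mu_2)^2=k^2+\mu_1^2$, so the modes of charge $\pm1$ have
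\be
E_\pm(k)=\sqrt{k^2+\mu_1^2}\mp\mu_2\;.
\ee
These tree-level branches saturate \eqref{global}.

Now set $\mu_1=\mu_2=\mu$. Then $Q$ lies in one factor of $\mathfrak{so}(4)=\mathfrak{su}(2)_L\oplus\mathfrak{su}(2)_R$, say the second. The mode $E_+$ is a quadratic Goldstone of $SU(2)_L$, with $m=\mu$. The raising and lowering generators of $SU(2)_R$ are broken and have $Q$-charge $\pm2$. They require a fixed-gap Goldstone at $2\mu$, and this is the mode $E_-$. The light spectrum is therefore
\be
n_1=n_2=n_3=1\;,\qquad n_4=0\;.
\ee
It violates $n_4\ge n_2$, for arbitrarily small $\mu/f$, and it saturates \eqref{main4}.

That the $SO(4)$ symmetry fixes this gap was pointed out in \cite{WBM}, and is recalled in a footnote of \cite{NPPR}. Its conflict with \eqref{old} is not noted there. If the symmetry is only $SU(2)_L\times U(1)$, then $n_3=0$, and \eqref{main4} correctly assigns the same mode to class 4.

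\subsection{The coset construction}

The lower bound in \eqref{old} rests on the observation that the generators associated with quadratic Goldstones commute with $H'$. From this it is inferred that no inverse Higgs constraint can remove their partners. The inference misses constraints that mix commuting and non-commuting generators.

In our example the four charged coset fields form two complex fields, $\chi$ for $SU(2)_L$ and $\xi$ for $SU(2)_R$. We can choose them to have the same charge under $K$, and normalize them so that $\Phi_2\propto\psi\equiv\chi+\xi$ at linear order. To that order, the covariant derivatives of \cite{NPPR} are
\be
D_0\chi=\dot\chi\;,\qquad D_0\xi=\dot\xi-2i\mu\,\xi\;.
\ee
They transform in the same way under $K$, so one may impose
\be
D_0\chi+D_0\xi=0\qquad\Longrightarrow\qquad\xi=\frac{\dot\psi}{2i\mu}\;.
\ee
This eliminates $\xi$ algebraically. Only the field $\psi$ is left, and it carries both the quadratic Goldstone and the fixed-gap one.

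\section{Example: $O(N)\to O(N-2)$}

When a sector is its own conjugate, a gapped mode can be its own partner. Eq.~\eqref{global} then becomes a bound on its dispersion relation.

Consider any $O(N)$-invariant theory with $N\ge3$, however strongly coupled. Let $Q$ generate rotations in one plane, and let the ground state leave $K=O(N-2)$ unbroken. The fixed-gap Goldstones have gap $\mu$ \cite{NP} and form a vector of $K$, which is a real representation. Either this sector contains a state with energy below $\mu$, or $\Delta=\bar\Delta=\mu$ and
\be
E(k)\le\sqrt{\mu^2+k^2}\qquad\text{for all }k\;.
\ee
In the second case, if the Goldstone is the lowest state at small momentum, its kinetic mass satisfies
\be\label{mbound}
m\ge\mu\;.
\ee
Symmetry alone leaves this coefficient free, as in the non-relativistic effective theory of \cite{Cuomo}. The tree-level linear sigma model has $m=\mu$.

The restriction to the lowest state of a sector is essential. For a general gapped branch, $\omega^2=\Delta^2+c_g^2k^2+\dots$, microcausality does not require $c_g^2\le1$ \cite{CMM}. The radial mode of a weakly coupled superfluid has $c_g^2>1$, and it shares its sector with the phonon.

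\section{Outlook}

The partners of Goldstone bosons at finite density are their antiparticles. Microcausality requires them, places them in the conjugate representation, and bounds the energy of a pair at rest by twice the kinetic mass. Symmetry then decides whether the gap of a given partner is fixed or unfixed.

Two questions remain open. The first concerns partners that can decay into gapless modes. Sect.~\ref{sec:count} counts them when their widths are neglected, and we have no corresponding statement for broad resonances. A quantitative bound on the moments \eqref{moments} might provide one. The second is to determine for which symmetry breaking patterns an interacting theory attains \eqref{main4}. This would require a classification of the inverse Higgs constraints that includes the mixed ones of sect.~\ref{sec:so4}.

\appendix

\section{Zeros of Solutions of the Wave Equation}\label{app:wave}

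Here we derive properties (a)--(d) of sect.~\ref{sec:gap}. We use two uniqueness theorems for linear equations with constant coefficients \cite[sect.~8.6]{Hormander}. The first is Holmgren's: a solution whose Cauchy data vanish on an open piece of a non-characteristic hyperplane vanishes near that piece. The second concerns open convex sets $X_1\subset X_2$ such that every characteristic hyperplane meeting $X_2$ also meets $X_1$. It states that a solution in $X_2$ which vanishes in $X_1$ vanishes in all of $X_2$. For the wave equation the characteristic hyperplanes are the null ones.

\begin{itemize}
\item[(a)] A compact subset of $U$ is at a positive distance from the complement of $U$. Once the support of $\varphi_\epsilon$ has a smaller radius, $\varphi_\epsilon*\rho$ vanishes near that subset, for every $\cO$. By \eqref{wave} both Cauchy data on $\sigma=0$ vanish there, and Holmgren's theorem applies.

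\item[(b)] Let $X_2=\Diamond(p,p')$, and let $X_1$ be its intersection with a convex neighborhood of the segment contained in $\cZ$. A null hyperplane through a point of $X_2$ has $p$ and $p'$ strictly on opposite sides. It therefore cuts the open segment and meets $X_1$, so the second theorem applies. This is the double cone theorem \cite{Borchers}.

\item[(c)] The set of parameter values for which the segment lies in $\cZ$ is open, because $\cZ$ is open. It is also closed. Indeed, the endpoints of a limiting segment are in $\cZ$ by assumption, and each of its interior points eventually lies in the double cones of the approximating segments, which are in $\cZ$ by (b).

\item[(d)] The Cauchy data of $F$ vanish on that section, and the claim is the usual domain of dependence property.
\end{itemize}

\section{Moments and Poles}\label{app:hankel}

Let $g$ be a matrix function holomorphic near the Jordan curve $\Gamma=\partial\cD$, with moments $M_n$ as in \eqref{moments}. Suppose that the block Hankel matrix $(M_{i+j})$ has rank at most $\nu$. We show that $g$ extends meromorphically to $\cD$ and obeys \eqref{ranks}. The first step is the matrix form of Kronecker's theorem \cite{HK}.

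Let $V$ be the span of the columns of the Hankel matrix. It is a space of sequences of vectors, with $\dim V\le\nu$. The shift $A$, which deletes the first entry of a sequence, maps columns to columns and hence preserves $V$. Let $X$ send a vector $z$ to the sequence $(M_0z,M_1z,\dots)\in V$, and let $Y$ return the first entry of a sequence. Then $M_n=YA^nX$, and for large $\tau$
\be
P(\tau)\equiv\sum_{n\ge0}\frac{M_n}{\tau^{n+1}}=Y(\tau-A)^{-1}X\;.
\ee

Now consider the Cauchy integral
\be
I(\tau)=\oint_\Gamma\frac{d\tau'}{2\pi i}\,\frac{g(\tau')}{\tau'-\tau}\;.
\ee
It defines holomorphic functions $I_{\rm in}$ in $\cD$ and $I_{\rm out}$ in the exterior. Expanding at large $\tau$ gives $I_{\rm out}=-P$. Since $g$ is holomorphic near $\Gamma$, both functions continue across $\Gamma$, and there $g=I_{\rm in}-I_{\rm out}$. Thus $I_{\rm in}+P$ is a meromorphic extension of $g$ to $\cD$.

Its poles are eigenvalues of $A$. The residue at each is $Y\Pi X$, where $\Pi$ projects on the corresponding generalized eigenspace. The ranks of the residues therefore add up to at most $\dim V\le\nu$.

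\end{document}
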